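\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[A short proof of non-algebraic decay]{A Short Proof of Non-Algebraic Decay for the 2D Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandolese, Pageard and Perusato recently extended Wiegner's comparison between Navier--Stokes flows and heat flows in the plane to non-algebraic decay rates. We derive their theorem from one elementary inequality, which involves only the energy and its dissipation. The proof needs neither the vorticity equation, nor pointwise-in-time bounds on the gradient, nor prior knowledge that the energy tends to zero. It also removes one of the assumptions on the external force.
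\end{abstract}

\maketitle

\section{Introduction}

The starting point of this note is a theorem of Brandolese, Pageard and Perusato \cite[Theorem~1.3]{BPP}: a plane Leray solution inherits from the heat flow any $L^2$-decay profile that satisfies a Ces\`aro condition, and the difference of the two flows decays faster than the profile. Our purpose is to give a short proof of that theorem.

We consider the system
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_t u+u\cdot\nabla u=\Delta u-\nabla p+f,\\
&\nabla\cdot u=0,\\
&u(\cdot,0)=u_0,
\end{aligned}
\right.
\qquad x\in\R^2,\ t>0,
\end{equation}
with $u_0\in L^2_\sigma(\R^2)$ and $f\in L^1((0,\infty),L^2(\R^2))$. Its Leray solution is the unique weak solution $u\in C_w([0,\infty),L^2_\sigma)\cap L^2((0,\infty),\dot H^1)$. Writing $\|\cdot\|$ for the $L^2$-norm, one has, for all $0\le s\le t$,
\begin{equation}\label{energy}
\|u(t)\|^2+2\int_s^t\|\nabla u(\tau)\|^2\dd\tau
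\le\|u(s)\|^2+2\int_s^t\|u(\tau)\|\,\|f(\tau)\|\dd\tau;
\end{equation}
see \cite[Chapter~III]{Temam}. The case $s=0$ gives $\|u(t)\|\le\|u_0\|+2\int_0^\infty\|f\|$. Thus
\begin{equation}\label{class}
K:=\sup_{t\ge0}\|u(t)\|<\infty
\qquad\text{and}\qquad
\int_0^\infty\|\nabla u(s)\|^2\dd s<\infty.
\end{equation}
We compare $u$ with the Stokes flow
\begin{equation}\label{stokes}
v(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}\P f(s)\dd s,
\end{equation}
where $\P$ is the Leray projector. In \cite{BPP}, $v$ is a solenoidal solution of $\partial_tv=\Delta v+f$, $v(0)=u_0$. This presupposes $\P f=f$, and then the two definitions agree.

Let us recall some earlier work. Leray \cite{Leray} asked whether the energy of unforced weak solutions tends to zero, and Kato \cite{Kato} and Masuda \cite{Masuda} showed that it does. Algebraic rates were obtained through Fourier splitting by Schonbek \cite{Schonbek} and, in sharp form, by Wiegner \cite{Wiegner}. For unforced plane flows, Wiegner's result reads as follows. We quote it only for comparison.

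\begin{Theorem}[M.~Wiegner, 1987 \cite{Wiegner}]\label{th:W}
Let $f=0$. Then $\|u(t)\|\to0$ as $t\to+\infty$. If $\|v(t)\|=O(t^{-\alpha})$ with $0<\alpha\le1$, then $\|u(t)\|=O(t^{-\alpha})$. Moreover, $\|u(t)-v(t)\|$ is $O(t^{-2\alpha})$, $O(t^{-1}\ln t)$ or $O(t^{-1})$, according as $\alpha<\frac12$, $\alpha=\frac12$ or $\alpha>\frac12$.
\end{Theorem}

Other proofs of algebraic decay, based on heat kernel estimates, are due to Kreiss, Hagstrom, Lorenz and Zingano \cite{KHLZ} and to Zhou \cite{Zhou}. However, Brandolese, Perusato and Zingano \cite{BPZ} showed that the algebraically decaying solutions form a meager set. This motivated the study of general profiles in \cite{BPP}.

\subsection*{Statement of the main result}

The profile $\Phi\colon[0,\infty)\to[0,\infty)$ is subject to two standing conditions:
\begin{subequations}
\begin{gather}
\Phi\text{ is non-increasing and }\Phi(0+)>0,\label{Phi0}\\
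\frac1t\int_0^t\Phi(s)\dd s\le\kappa\,\Phi(t)
\quad\text{for some $\kappa\ge1$ and all $t>0$}.\label{Phi1}
\end{gather}
\end{subequations}
For the quantitative assertions, we also ask that the force satisfy
\begin{equation}\label{force}
\int_t^{2t}\|f(s)\|\dd s=O(\Phi(t)),\qquad\text{as $t\to+\infty$}.
\end{equation}

\begin{Theorem}\label{th:main}
Let $u_0\in L^2_\sigma(\R^2)$ and $f\in L^1((0,\infty),L^2(\R^2))$, and let $u$ and $v$ be as above. Assume that $\Phi$ satisfies \eqref{Phi0}--\eqref{Phi1} and that $\|v(t)\|=O(\Phi(t))$. Then, as $t\to+\infty$:
\begin{enumerate}
\item[i)] $\|u(t)\|=O(\Phi(t))$ and $\|u(t)-v(t)\|=o(\Phi(t))$.
\item[ii)] If \eqref{force} holds and $\frac1t\int_0^t\Phi^2=O(\Phi(t)^2)$, then $\|u(t)-v(t)\|=O(\Phi(t)^2)$.
\item[iii)] If \eqref{force} holds and $\Phi\in L^2(\R^+)$, then $\|u(t)-v(t)\|=O(t^{-1})$.
\end{enumerate}
\end{Theorem}

\begin{Remark}[The hypotheses]
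Theorem~\ref{th:main} contains \cite[Theorem~1.3]{BPP}, which has the same three conclusions. That theorem assumes in addition that $\Phi(t)\to0$ and that
\begin{equation}\label{extra}
\sqrt t\,\|f(t)\|\in L^2([T,+\infty))\quad\text{for some $T\ge0$}.
\end{equation}
In ii) and iii) it requires $\|f(t)\|=O(\Phi(t)/t)$, which implies \eqref{force} because $\Phi$ is non-increasing. Example~\ref{ex} exhibits a force that is covered only by the present statement.
\end{Remark}

\begin{Remark}[The method]
The only earlier proof known to us is that of \cite{BPP}. It starts from the fact that $\|u(t)\|\to0$, quoted from \cite{Wiegner}. Weighted estimates for the velocity and the vorticity then give $\|\nabla u(t)\|=o(t^{-1/2})$, and Duhamel's formula is estimated twice, once for each claim in i). Assertions ii) and iii) rest on a second gradient bound, again obtained from the vorticity equation.

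Two changes shorten this route. First, we estimate the recent part of the Duhamel integral by the Cauchy--Schwarz inequality in time \emph{before} taking the norm in space. Only $\int\|\nabla u\|^2\dd s$ then appears, so both gradient bounds become unnecessary. Second, we cut the integral at $\delta t$, with $\delta$ small, rather than at $t/2$. The remote part is then small because of \eqref{Phi1} and the mere boundedness of the energy. No decay theorem is needed as an input, and one estimate gives both claims in i).

The tools themselves are classical. As in \cite{BPP,BPZ}, we split the Duhamel integral and use an $L^1$--$L^2$ bound on its remote part. We keep the weighted supremum used in \cite{BPP}, a device that goes back at least to \cite{KHLZ}. The bound on the recent part is the space-time $L^4$ estimate familiar from the two-dimensional uniqueness theory \cite{Lady,LP}. The smallness of the tail of the dissipation integral has long been used in decay problems, for instance in \cite{Masuda,KO}. Finally, \eqref{gain} below is a standard self-improvement of averaging conditions; compare \cite{BS,Muck}.
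\end{Remark}

\paragraph{\bf Notation}
The space $L^2_\sigma$ consists of the divergence-free vector fields in $L^2$. Vectors and matrices carry the Euclidean norm, so that $u\otimes u=(u_iu_j)_{i,j}$ satisfies $|u\otimes u|=|u|^2$. The Fourier transform is $\widehat g(\xi)=\frac1{2\pi}\int e^{-ix\cdot\xi}g(x)\dd x$; hence $\|\widehat g\|=\|g\|$ and $|\widehat g|\le\|g\|_{L^1}$. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of time, and $A\approx B$ if also $B\lesssim A$.

\section{Proof of the main theorem}

We begin with the profile. By \eqref{Phi0}--\eqref{Phi1}, $\Phi$ is positive, and the Lipschitz function $\Psi(t)=\int_0^t\Phi$ satisfies $(\ln\Psi)'(s)\ge1/(\kappa s)$ for almost all $s>0$. Integration over $[\delta t,t]$ gives $\Psi(\delta t)\le\delta^{1/\kappa}\Psi(t)$. Using \eqref{Phi1} again, we get
\begin{equation}\label{gain}
\frac1t\int_0^{\delta t}\Phi(s)\dd s\le\kappa\,\delta^{1/\kappa}\,\Phi(t),
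\qquad 0<\delta\le1,\quad t>0.
\end{equation}

Put $\theta=u-v$. Besides \eqref{energy} and \eqref{class}, we use two textbook facts. One is Duhamel's formula
\begin{equation}\label{duhamel}
\theta(t)=-\int_0^te^{(t-s)\Delta}\P\,\nabla\cdot(u\otimes u)(s)\dd s.
\end{equation}
The other is Ladyzhenskaya's inequality $\|w\|_{L^4}^4\le2\|w\|^2\|\nabla w\|^2$ for $w\in H^1(\R^2)$; see \cite{Lady} or \cite[Chapter~III, Lemma~3.3]{Temam}.

\begin{Lemma}\label{lem}
For all $0<a<t$,
\begin{equation}\label{key}
\|\theta(t)\|\le\frac1{t-a}\int_0^a\|u(s)\|^2\dd s
+\biggl(\int_a^t\|u(s)\|^2\|\nabla u(s)\|^2\dd s\biggr)^{1/2}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $F=u\otimes u$. The symbol of $\P$ is an orthogonal projection, so \eqref{duhamel} gives, for almost all $\xi$,
\begin{align*}
|\widehat\theta(\xi,t)|
&\le\int_0^t|\xi|e^{-(t-s)|\xi|^2}|\widehat F(\xi,s)|\dd s\\
&\le|\xi|e^{-(t-a)|\xi|^2}\int_0^a\|u(s)\|^2\dd s
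+\biggl(\frac12\int_a^t|\widehat F(\xi,s)|^2\dd s\biggr)^{1/2}.
\end{align*}
On $[0,a]$ we used $|\widehat F|\le\|u\|^2$. On $[a,t]$ we used the Cauchy--Schwarz inequality and $\int_a^t|\xi|^2e^{-2(t-s)|\xi|^2}\dd s\le\frac12$. It remains to take the $L^2$-norm in $\xi$, noting that
\[
\bigl\||\xi|e^{-(t-a)|\xi|^2}\bigr\|=\frac{\sqrt\pi}{2(t-a)}\le\frac1{t-a}
\quad\text{and}\quad
\|\widehat F\|^2=\|u\|_{L^4}^4\le2\|u\|^2\|\nabla u\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Assertion~i) of Theorem~\ref{th:main}]
Let
\[
E(t):=\sup_{0\le s\le t}\frac{\|u(s)\|}{\Phi(s)}\le\frac K{\Phi(t)}<\infty.
\]
Fix $\delta\in(0,\frac12]$. By \eqref{class}, $\int_{\delta t}^\infty\|\nabla u\|^2\dd s\le\delta^2$ for all large $t$. For such $t$, apply \eqref{key} with $a=\delta t$. We have $\|u(s)\|^2\le KE(t)\Phi(s)$ on $[0,\delta t]$ and $\|u(s)\|\le E(t)\Phi(\delta t)$ on $[\delta t,t]$. Hence
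\[
\|\theta(t)\|\le E(t)\biggl[\frac{2K}t\int_0^{\delta t}\Phi(s)\dd s+\delta\,\Phi(\delta t)\biggr]
\le(2K+1)\,\kappa\,\delta^{1/\kappa}E(t)\Phi(t),
\]
where the last step uses $\delta\,\Phi(\delta t)\le\frac1t\int_0^{\delta t}\Phi$ and \eqref{gain}. As $\delta$ is arbitrarily small,
\begin{equation}\label{small}
\|\theta(t)\|=o\bigl(E(t)\Phi(t)\bigr),\qquad\text{as $t\to+\infty$}.
\end{equation}

Both claims therefore follow if $E$ is bounded. Choose $A$ and $T$ such that $\|v\|\le A\Phi$ and $\|\theta\|\le\frac12E\Phi$ on $[T,\infty)$. Since $E$ is non-decreasing, $\|u(s)\|/\Phi(s)\le A+\frac12E(t)$ for $T\le s\le t$. Thus $E(t)\le E(T)+A+\frac12E(t)$, and so $E(t)\le2E(T)+2A$ for all $t\ge T$.
\end{proof}

\begin{proof}[Proof of Assertions~ii) and iii) of Theorem~\ref{th:main}]
We have just shown that $\|u\|\lesssim\Phi$ on $[0,\infty)$. By \eqref{energy} and \eqref{force}, for large $t$,
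\[
\int_{t/2}^t\|\nabla u(s)\|^2\dd s
\lesssim\Phi(t/2)^2+\Phi(t/2)\int_{t/2}^t\|f(s)\|\dd s
\lesssim\Phi(t/2)^2.
\]
So \eqref{key} with $a=t/2$ and the monotonicity of $\Phi$ give
\begin{equation}\label{rate}
\|\theta(t)\|\lesssim\frac1t\int_0^{t/2}\Phi(s)^2\dd s+\Phi(t/2)^2
\le\frac3t\int_0^t\Phi(s)^2\dd s.
\end{equation}
The right-hand side is $O(\Phi(t)^2)$ in case ii) and $O(t^{-1})$ in case iii).
\end{proof}

\begin{Remark}
The constant profile $\Phi\equiv1$ is admissible, and Assertion~i) then says that $\|u(t)-v(t)\|\to0$. Since $\|v(t)\|\to0$ by dominated convergence, the decay $\|u(t)\|\to0$ is a special case of Theorem~\ref{th:main}. Estimate \eqref{rate}, which also appears in \cite{BPP}, uses neither of the extra conditions on $\Phi$ in ii) and iii). For $\Phi(t)=(1+t)^{-1/2}$ it gives the borderline rate $t^{-1}\ln t$ of Theorem~\ref{th:W}.
\end{Remark}

The converse statement \cite[Corollary~2.6]{BPP} follows as well, again without \eqref{extra}.

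\begin{Corollary}
Let $u_0\in L^2_\sigma(\R^2)$ and $f\in L^1((0,\infty),L^2(\R^2))$, and let $\Phi$ satisfy \eqref{Phi0}--\eqref{Phi1}. If $\|u(t)\|=O(\Phi(t))$ as $t\to+\infty$, then $\|v(t)\|=O(\Phi(t))$.
\end{Corollary}

\begin{proof}
Here $E$ is bounded by assumption, and \eqref{small} was derived without any hypothesis on $v$. Hence $\|v(t)\|\le\|u(t)\|+o(\Phi(t))$.
\end{proof}

\appendix

\section{An illustration of Theorem~\ref{th:main}}

We take a logarithmically decaying heat flow, like the one in \cite[Example~A.1]{BPP}, and add a force made of short, strong pulses.

\begin{Example}\label{ex}
Let $\Phi(t)=(\ln(e+t))^{-1/2}$. Splitting $\int_0^t\Phi^2$ at $\sqrt t$ when $t\ge1$ shows that $\frac1t\int_0^t\Phi^2\lesssim\Phi(t)^2$, and \eqref{Phi1} follows by the Cauchy--Schwarz inequality. Define
\[
\widehat u_0(\xi)=\frac{i(\xi_2,-\xi_1)}{|\xi|^2\ln|\xi|}\,\mathbf 1_{\{|\xi|\le1/2\}},
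\qquad
f(x,t)=\varphi(x)\sum_{n\ge1}2^n\,\mathbf 1_{[n,\,n+4^{-n}]}(t),
\]
where $\varphi\in L^2_\sigma(\R^2)$, $\|\varphi\|=1$, and $\widehat\varphi$ vanishes on the unit disc. For large $t$,
\[
\|e^{t\Delta}u_0\|^2=2\pi\int_0^{1/2}\frac{e^{-2tr^2}}{r(\ln r)^2}\dd r\approx\frac1{\ln t}.
\]
For the lower bound, restrict to $r\le t^{-1/2}$; for the upper bound, split at $r=t^{-1/4}$.

Since $\int_t^\infty\|f\|\lesssim2^{-t}$, the force belongs to $L^1((0,\infty),L^2)$ and satisfies \eqref{force}. Its contribution to $v(t)$ has norm at most $\int_0^te^{-(t-s)}\|f(s)\|\dd s\lesssim2^{-t/2}$. Hence $\|v(t)\|\approx\Phi(t)$ for large $t$, and Assertion~ii) yields
\[
\|u(t)-v(t)\|\lesssim(\ln t)^{-1}
\qquad\text{and}\qquad
\|u(t)\|\approx(\ln t)^{-1/2}.
\]
On the other hand, $\int_n^{n+1}\|f\|^2=1$ for every $n\ge1$, so \eqref{extra} fails.
\end{Example}

\end{document}
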